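\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dt}{\widetilde{\mathcal{D}}}

\title{Diophantine tuples and graphs of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of $m$ non-zero elements of a field $K$ is a Diophantine $m$-tuple if $ab+1$ is a square in $K$ for any two distinct members $a,b$. Such sets correspond to $K$-rational points of the variety $\D_m: a_ja_l+1=r_{jl}^2$, $1\le j<l\le m$. Over $\QQ$, parametric families are known for $m\le 6$, no septuple has been found, and $m$ is conjectured to be bounded.

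We show that in every odd characteristic there are parametric families of every length.

First, we prove that $\D_m$ is fibered by surfaces birational to $(C\times C)/G$, where $C\to\PP^1$ is an explicit Galois cover with group $G$.

Next, we show that graphs of Frobenius become rational curves on these surfaces, and that the resulting curves are Zariski dense in $\D_m$ over $\Fpbar$. For $m\ge 11$, every rational curve in a fiber lies over a graph of Frobenius.

Finally, for each prime power $q\equiv 1\pmod 4$ we write down a Diophantine $(q+2)$-tuple in $\Fq(t)$. Hence every global field of odd characteristic in which $-1$ is a square has infinitely many Diophantine septuples. By specialization, $\F_{q^n}$ contains a Diophantine $(q+2)$-tuple for all $n\ge 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic different from $2$. We call a set of $m$ distinct non-zero elements of $K$ a Diophantine $m$-tuple if $ab+1$ is a square in $K$ whenever $a\ne b$ belong to the set. The subject goes back to Diophantus and to Fermat's quadruple $\{1,3,8,120\}$. Tuples of integers are now well understood. Following Dujella \cite{Duj04}, He, Togb\'e and Ziegler \cite{HTZ19} ruled out quintuples, and the recent preprint \cite{DKS26} shows that all quadruples are regular. Over $\QQ$ there are infinitely many sextuples \cite{DKMS17}, but two basic questions remain open: is there a septuple, and is $m$ bounded? Lang's conjecture implies that $m$ is bounded, by the theorem of Caporaso, Harris and Mazur \cite{CHM97} applied to the curves $y^2=\prod_{j=1}^5(a_jx+1)$. We refer to \cite{Duj24} for background.

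Known results about polynomials agree with this expectation. Over an algebraically closed field of characteristic $0$, a non-constant tuple of polynomials has at most $7$ elements \cite{DJ10}. Tsang and Yip \cite{TY26} obtained an absolute bound for non-trivial tuples in which $1$ is replaced by any non-zero polynomial and squares by $k$-th powers, $k\ge 18$.

Our aim is to show that parametric tuples behave quite differently in positive characteristic. Let $i$ denote a square root of $-1$, and put
\[
c(x)=i\,\frac{x-1}{x+1}.
\]

\begin{theorem}\label{thm:main}
Let $q\equiv 1\pmod 4$ be a prime power, let $K$ be a field containing $\Fq$, and let $t\in K$ satisfy $t^{q^2}\ne t$. Then the elements
\[
c\Big((t+\lambda)^{\frac{q^2-1}{2}}\Big)\quad(\lambda\in\Fq),\qquad
c\Big(i(t^q-t)^{\frac{q-1}{2}}\Big),\qquad
c\Big(-i(t^q-t)^{\frac{q-1}{2}}\Big)
\]
form a Diophantine $(q+2)$-tuple in $K$.
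\end{theorem}

For $q=5$ and $i=2$ we get the following septuple in $\F_5(t)$:
\[
2\,\frac{(t+\lambda)^{12}-1}{(t+\lambda)^{12}+1}\quad(\lambda=0,1,2,3,4),\qquad
2\,\frac{2(t^5-t)^2-1}{2(t^5-t)^2+1},\qquad
2\,\frac{2(t^5-t)^2+1}{2(t^5-t)^2-1}.
\]
For instance, if $a$ is the first element and $b$ the sixth, then
\[
ab+1=\left(\frac{t}{(t^2+2)(t^4+2t^2-1)}\right)^2 .
\]

\begin{corollary}\label{cor:main}
Let $p$ be an odd prime and let $q\equiv 1\pmod 4$ be a power of $p$.
\begin{itemize}
\item[a)] Every global field containing $\Fq$ has infinitely many Diophantine $(q+2)$-tuples. In particular, every global field of odd characteristic in which $-1$ is a square has infinitely many Diophantine septuples.
\item[b)] The field $\Fpbar(t)$ contains arbitrarily large Diophantine tuples of non-constant functions.
\item[c)] Let $P=(t^q-t)^{q-1}+1$. There is a set of $q+2$ polynomials in $\Fq[t]$, none a constant multiple of $P$, such that $ab+P^2$ is a square in $\Fq[t]$ for any two distinct members $a,b$.
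\item[d)] For every $n\ge 3$ the field $\F_{q^n}$ contains a Diophantine $(q+2)$-tuple.
\end{itemize}
\end{corollary}

\begin{proof}
In a), let $t$ run over the non-constant elements of the field. A given tuple occurs for only finitely many $t$, because $c(t^{(q^2-1)/2})$ is a non-constant rational function of $t$. If $-1$ is a square, the order of the constant field is $1$ modulo $4$, hence at least $5$. For b), take $q=p^{2e}$ with $e$ large. For c), multiply the tuple by $P$; by Lemma \ref{lem:extra} this clears all denominators. For d), take $t\in\F_{q^n}\setminus\F_{q^2}$.
\end{proof}

Diophantine tuples over finite fields were introduced by Dujella and Kazalicki \cite{DK21}, who showed that $\F_p$ contains an $m$-tuple once $p>2^{2m-2}m^2$. Kim, Yip and Yoo \cite{KYY24} gave a construction of size about $\frac{p}{p-1}\log_4 q$ in $\Fq$. These bounds are logarithmic in the order of the field. For $p\equiv 1\pmod 4$, part d) gives a tuple in $\F_{p^3}$ whose size exceeds the cube root of the order. Subfields do not explain this, since a non-square stays a non-square in an extension of odd degree.

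Theorem \ref{thm:main} comes from geometry. For $m\ge 3$ consider the affine variety
\[
\D_m:\ a_ja_l+1=r_{jl}^2,\qquad 1\le j<l\le m.
\]
Kazalicki and Naskr\k{e}cki \cite{KN22} fibered $\D_3$ by the product $a_1a_2a_3$. They showed that the fibers are K3 surfaces in correspondence with the square of an elliptic curve. We use a different fibration, whose fibers are covered by the square of a curve for every $m$. Put
\begin{equation}\label{eq:invariants}
b_j=a_j-\frac1{a_j},\qquad \lambda_j=\frac{b_j-b_1}{b_2-b_1}.
\end{equation}
Let $\Dt_m\subset\D_m$ be the open set on which all $a_j(a_j^2+1)$ are non-zero and the $b_j$ are pairwise distinct. We call $\lambda=(\lambda_1,\dots,\lambda_m)$ \emph{admissible} if $\lambda_1=0$, $\lambda_2=1$ and the $\lambda_j$ are pairwise distinct. Denote by $X_\lambda\subset\Dt_m$ the fiber of \eqref{eq:invariants} over $\lambda$. In Section \ref{sec:fib} we prove the following.

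\begin{theorem}\label{thm:fib}
Let $k$ be an algebraically closed field of characteristic not $2$, and let $\lambda\in k^m$ be admissible. There is a Galois cover $C\to\PP^1$, with group $G$ of order $2^{m(m+1)/2}$, such that $X_\lambda$ is birational to the quotient of $C\times C$ by the diagonal action of $G$.
\end{theorem}

Suppose that a power of the Frobenius map of $C$ commutes with $G$. Its graph is then stable under the diagonal action, so the image of the graph in $(C\times C)/G$ is dominated by $C/G=\PP^1$. In Section \ref{sec:frob} we make these rational curves explicit and show that they are plentiful.

\begin{theorem}\label{thm:dense}
Let $p$ be an odd prime and $m\ge 3$. Over $\Fpbar$, rational curves are Zariski dense in every fiber $X_\lambda$, and therefore in $\D_m$.
\end{theorem}

In Section \ref{sec:converse} we prove a converse.

\begin{theorem}\label{thm:converse}
Let $k$ and $\lambda$ be as in Theorem \ref{thm:fib}, with $m\ge 11$. Let $(a_j,r_{jl})$ be a non-constant point of $X_\lambda(k(t))$. Then $k$ has characteristic $p>0$, and there is a power $Q>1$ of $p$ such that $\lambda\in\F_Q^m$. Moreover, after possibly changing the sign of the whole tuple, there are $B\in k(t)$ and signs $\epsilon_j$ such that
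\[
a_j=c\Big(\epsilon_j(B+\lambda_j)^{\frac{Q-1}{2}}\Big),\qquad j=1,\dots,m.
\]
\end{theorem}

Thus for $m\ge 11$ the surface $X_\lambda$ contains a rational curve exactly when $\lambda$ is defined over a finite field. The curves of Section \ref{sec:frob} supply $q$ of the elements in Theorem \ref{thm:main}, and the other two are added in Section \ref{sec:tuples}.

Several of the ingredients have appeared in other settings. The fact that $(t^Q+\lambda)(t+\lambda)$ is a square for all $\lambda\in\F_Q$ gives the exceptional solutions of B\"uchi's problem in characteristic $p$; see Pheidas and Vidaux \cite{PV10} and Shlapentokh and Vidaux \cite{SV11}. Pasten \cite{Pas17} used square conditions of this kind to characterize Frobenius orbits, and the first half of our proof of Theorem \ref{thm:converse} is an argument of the same type. Frobenius maps on products of curves are used to produce rational curves on surfaces in \cite{CvD21} and \cite{Chu25}. The fields defining $C$ are analogues of R\'edei's dihedral extensions \cite{Red39}. It is also known that the number of rational points on curves of fixed genus over $\F_p(t)$ is not uniformly bounded \cite{CUV12}. That alone gives no large Diophantine tuples, since different extensions of one quintuple need not be compatible with each other. The point of our construction is that all $\binom m2$ conditions hold at once.

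We do not answer either of the two basic questions over $\QQ$. The constant field in Theorem \ref{thm:main} grows with the size of the tuple, and we do not know whether $m$ is bounded in $\Fq(t)$ for a fixed $q$.

\section{Parametrization of the tuples}\label{sec:param}

In this section $K$ is a field of characteristic not $2$ which contains $i$. The map $c$ is a M\"obius transformation with inverse $a\mapsto (i+a)/(i-a)$. It sends $1,-1,0,\infty$ to $0,\infty,-i,i$ respectively. A direct computation gives
\begin{equation}\label{eq:cayley}
c(x)c(x')+1=\frac{2(x+x')}{(x+1)(x'+1)},\qquad
c(x)-\frac1{c(x)}=2i\,\frac{x^2+1}{x^2-1}.
\end{equation}
The next identity separates the variables in $a_ja_l+1$, up to a square.

\begin{lemma}\label{lem:identity}
Let $\lambda_1,\dots,\lambda_m\in K$ be distinct. Let $A\ne B$ be elements of $K$ different from all the $-\lambda_j$. Choose $\alpha_j,\beta_j\in\overline K$ with $\alpha_j^2=A+\lambda_j$ and $\beta_j^2=B+\lambda_j$. Then the elements $a_j=c(\alpha_j/\beta_j)$ are well defined, pairwise distinct, different from $0$ and $\pm i$, and
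\begin{equation}\label{eq:b}
a_j-\frac1{a_j}=2i\,\frac{A+B+2\lambda_j}{A-B}.
\end{equation}
For $j\ne l$, the elements $u=\alpha_j+\alpha_l$, $v=\beta_j+\beta_l$ and $u+v$ are non-zero, and
\begin{equation}\label{eq:key}
a_ja_l+1=\frac{4uv}{(u+v)^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\alpha_j/\beta_j\ne 0,\pm1$, so $a_j$ is defined and $a_j\ne 0,\pm i$. Formula \eqref{eq:b} follows from \eqref{eq:cayley}, and it shows that the $a_j$ are distinct. Since $\lambda_j\ne\lambda_l$, we have $uv\ne 0$.

Put $\delta=A-B$ and $w_j=\alpha_j+\beta_j$. Then $\alpha_j-\beta_j=\delta/w_j$, so $a_j=i\delta/w_j^2$. As $a_j\ne a_l$, we get $u+v=w_j+w_l\ne 0$. Also $u-v=\delta(w_j+w_l)/(w_jw_l)$. Hence
\[
a_ja_l=-\frac{\delta^2}{w_j^2w_l^2}=-\left(\frac{u-v}{u+v}\right)^2,
\]
which is \eqref{eq:key}.
\end{proof}

Let $U\subset\mathbb{A}^m$ be the open set of points $(\lambda_3,\dots,\lambda_m,A,B)$ such that $\lambda=(0,1,\lambda_3,\dots,\lambda_m)$ is admissible and $(A-B)\prod_j(A+\lambda_j)(B+\lambda_j)\ne 0$. For fixed $\lambda$, denote by $U_\lambda$ the corresponding open subset of the $(A,B)$-plane.

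\begin{proposition}\label{prop:param}
The variety $\D_m$ is geometrically irreducible of dimension $m$. Over $K$, the substitution $a_j=c(x_j)$ identifies $\Dt_m$ with the cover of $U$ given by
\begin{equation}\label{eq:cover}
x_j^2=\frac{A+\lambda_j}{B+\lambda_j},\qquad
r_{jl}^2=\frac{2(x_j+x_l)}{(x_j+1)(x_l+1)}.
\end{equation}
This cover is finite \'etale of degree $2^{m(m+1)/2}$, and $X_\lambda$ is the preimage of $U_\lambda$.
\end{proposition}

\begin{proof}
The polynomials $a_ja_l+1$ are irreducible and pairwise non-proportional, so they are independent modulo squares in $\overline K(a_1,\dots,a_m)^\times$. The coordinate ring of $\D_m$ over $\overline K$ is free over $\overline K[a_1,\dots,a_m]$, and by Kummer theory its generic fiber is a field. This proves the first claim.

Given a point of $\Dt_m$, define $b_j$ and $\lambda_j$ by \eqref{eq:invariants}, and set
\begin{equation}\label{eq:AB}
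A=\frac{b_1+2i}{b_2-b_1},\qquad B=\frac{b_1-2i}{b_2-b_1},\qquad x_j=\frac{i+a_j}{i-a_j}.
\end{equation}
Then $A\ne B$. Since $b_j\pm 2i=(a_j\pm i)^2/a_j$, we have
\[
A+\lambda_j=\frac{(a_j+i)^2}{a_j(b_2-b_1)},\qquad
B+\lambda_j=\frac{(a_j-i)^2}{a_j(b_2-b_1)}.
\]
So we obtain a point of $U$ and a solution of \eqref{eq:cover}. Conversely, by Lemma \ref{lem:identity} and \eqref{eq:cayley}, a solution of \eqref{eq:cover} over $U$ gives a point of $\Dt_m$. By \eqref{eq:b}, formulas \eqref{eq:invariants} and \eqref{eq:AB} recover $\lambda$, $A$ and $B$ from that point.

Over $U$ the $x_j^2$ are distinct and different from $0$ and $1$. Hence \eqref{eq:cover} adjoins square roots of $m+\binom m2$ units, and the last assertion follows.
\end{proof}

\section{Rational curves on $\D_m$}

We first describe the surfaces $X_\lambda$. In Section \ref{sec:frob} we construct rational curves on them, and in Section \ref{sec:converse} we show that for large $m$ every such curve comes from Frobenius.

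\subsection{Fibration with product-quotient surfaces}\label{sec:fib}

Let $k$ be algebraically closed of characteristic not $2$, and let $\lambda\in k^m$ be admissible. For $j<l$ choose $\kappa_{jl}\in k$ with $\kappa_{jl}^2=\lambda_j-\lambda_l$. Let $C$ be the smooth projective curve whose function field is generated over $k(T)$ by elements $\beta_j$ and $\gamma_{jl}$ with
\[
\beta_j^2=T+\lambda_j,\qquad \gamma_{jl}^2=\frac{\beta_j+\beta_l}{\kappa_{jl}}.
\]

\begin{lemma}\label{lem:galois}
The extension $k(C)/k(T)$ is Galois, and its group $G$ has order $2^{m(m+1)/2}$. Each element of $G$ sends $\gamma_{jl}$ to one of the functions $i^e\gamma_{jl}^{\pm1}$, $0\le e\le 3$.
\end{lemma}

\begin{proof}
We have $\gamma_{jl}^{-2}=(\beta_j-\beta_l)/\kappa_{jl}$. Changing the signs of $\beta_j$ and $\beta_l$ therefore sends $\gamma_{jl}^2$ to one of $\pm\gamma_{jl}^{\pm2}$. So all conjugates of $\gamma_{jl}$ have the stated form, and the extension is Galois.

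The $\beta_j$ generate a subextension of degree $2^m$. Choose $\sigma_j\in G$ which negates $\beta_j$ and fixes the other $\beta_l$. For $j<l$ and $h\notin\{j,l\}$ we have
\[
\sigma_j(\gamma_{jl})=\pm i/\gamma_{jl},\qquad
\sigma_l(\gamma_{jl})=\pm 1/\gamma_{jl},\qquad
\sigma_h(\gamma_{jl})=\pm\gamma_{jl}.
\]
In the dihedral group of maps $z\mapsto i^ez^{\pm1}$, the first two of these maps have commutator $z\mapsto -z$, and the third is central. Hence $[\sigma_j,\sigma_l]$ negates $\gamma_{jl}$ and fixes all the other generators of $k(C)$. It follows that $k(C)$ has degree $2^{\binom m2}$ over $k(T,\beta_1,\dots,\beta_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fib}]
On $C\times C$, write $A,\alpha_j,\gamma'_{jl}$ for the functions $T,\beta_j,\gamma_{jl}$ of the first factor, and $B,\beta_j,\gamma_{jl}$ for those of the second. Put
\[
x_j=\frac{\alpha_j}{\beta_j},\qquad
z_{jl}=\frac{\gamma'_{jl}}{\gamma_{jl}},\qquad
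r_{jl}=\frac{2}{z_{jl}+z_{jl}^{-1}}.
\]
In the notation of Lemma \ref{lem:identity} we have $z_{jl}^2=u/v$, so $r_{jl}^2=4uv/(u+v)^2$. By \eqref{eq:key} and \eqref{eq:cayley}, these functions satisfy \eqref{eq:cover}.

The extension $k(C\times C)/k(A,B)$ is Galois with group $G\times G$. Let $H$ be the subgroup which fixes the field $F$ generated over $k(A,B)$ by all the $x_j$ and $r_{jl}$. A diagonal element fixes $x_j$, and by Lemma \ref{lem:galois} it sends $z_{jl}$ to $z_{jl}^{\pm1}$. So $H$ contains the diagonal.

Suppose that $(g,1)\in H$. This element fixes the $x_j$, hence the $\alpha_j$, so it multiplies each $\gamma'_{jl}$ by a sign. It multiplies $r_{jl}$ by the same sign. All the signs are therefore $+1$, and $g=1$. Thus $H$ is the diagonal, and $F$ is the function field of $(C\times C)/G$.

Now $[F:k(A,B)]=|G|$. By Lemma \ref{lem:galois} and Proposition \ref{prop:param}, this is the degree of the finite \'etale cover $X_\lambda\to U_\lambda$. Hence $X_\lambda$ is irreducible with function field $F$.
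\end{proof}

\subsection{Graphs of Frobenius}\label{sec:frob}

We now restrict the cover \eqref{eq:cover} to the curve $A=B^Q$.

\begin{proposition}\label{prop:frob}
Let $K$ be a field of odd characteristic $p$ containing $i$. Let $Q\equiv 1\pmod 4$ be a power of $p$, and put $N=(Q-1)/2$. Suppose that $\lambda_1,\dots,\lambda_m\in K$ satisfy
\begin{equation}\label{eq:paley}
\lambda_j^Q=\lambda_j,\qquad (\lambda_j-\lambda_l)^N=1\quad(j\ne l).
\end{equation}
If $t\in K$ and $t^Q\ne t$, then the elements $a_j=c\big((t+\lambda_j)^N\big)$ form a Diophantine $m$-tuple in $K$.
\end{proposition}

\begin{proof}
Put $A=t^Q$ and $B=t$. Then $A\ne B$, and $A+\lambda_j=(B+\lambda_j)^Q\ne 0$. Choose $\beta_j\in\overline K$ with $\beta_j^2=t+\lambda_j$, and take $\alpha_j=\beta_j^Q$. Then $\alpha_j^2=A+\lambda_j$ and $\alpha_j/\beta_j=(t+\lambda_j)^N$. By Lemma \ref{lem:identity}, the $a_j$ are distinct non-zero elements of $K$.

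Fix $j\ne l$ and let $v=\beta_j+\beta_l$. Since Frobenius is additive, $u=\alpha_j+\alpha_l=v^Q$. So \eqref{eq:key} becomes
\[
a_ja_l+1=\frac{4v^{Q+1}}{(v^Q+v)^2}=\left(\frac{2}{v^N+v^{-N}}\right)^2 .
\]
The extension $K(\beta_j,\beta_l)/K$ is Galois, and each conjugate of $v$ is one of
\[
\pm v,\qquad \pm(\beta_j-\beta_l)=\pm\frac{\lambda_j-\lambda_l}{v}.
\]
As $N$ is even and $(\lambda_j-\lambda_l)^N=1$, each conjugate of $v^N$ is $v^N$ or $v^{-N}$. Therefore $v^N+v^{-N}\in K$.
\end{proof}

\begin{remark}\label{rem:paley}
Condition \eqref{eq:paley} says that the $\lambda_j$ form a clique in the Paley graph of $\F_Q$. It holds for any distinct $\lambda_j\in\Fq$ when $Q=q^{2e}$ with $e\ge1$, because then $q-1$ divides $N$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $\lambda$ be admissible over $\Fpbar$, and choose $q$ such that $\Fq$ contains $i$ and all the $\lambda_j$. For each $Q=q^{2e}$, Proposition \ref{prop:frob} and Remark \ref{rem:paley} give a point of $X_\lambda(\Fq(t))$ lying over $(A,B)=(t^Q,t)$. This point defines a rational curve on $X_\lambda$. The plane curves $A=B^Q$ are distinct, so we get infinitely many distinct rational curves. They are Zariski dense in $X_\lambda$, which is an irreducible surface by Theorem \ref{thm:fib}.

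Every $\Fpbar$-point of $\Dt_m$ lies on some $X_\lambda$, and $\Dt_m$ is dense in $\D_m$ by Proposition \ref{prop:param}. So the curves are also dense in $\D_m$.
\end{proof}

\subsection{Rational curves on the fibers}\label{sec:converse}

Let $k$ be algebraically closed of characteristic not $2$. For a non-constant map $f:\PP^1\to\PP^1$ and $s\in\PP^1(k)$, let $O_f(s)$ be the set of points of $f^{-1}(s)$ at which $f$ has odd multiplicity. We can write $f=f_0^{Q}$, where $f_0$ is separable and $Q$ is $1$ or a power of the characteristic. We call $\deg f_0$ the separable degree of $f$.

\begin{lemma}\label{lem:RH}
If $f$ has separable degree $d$ and $\Sigma\subset\PP^1(k)$ has $n$ elements, then
\[
\sum_{s\in\Sigma}\#O_f(s)\ \ge\ (n-4)d+4.
\]
In particular, $O_f(s)$ is empty for at most three points $s$.
\end{lemma}

\begin{proof}
Since $Q$ is odd, we have $O_f(s)=O_{f_0}(s^{1/Q})$. So we may assume that $f$ is separable. A point of multiplicity $e$ contributes at least $e-1\ge\lfloor e/2\rfloor$ to the ramification divisor. The fiber over $s$ therefore contributes at least $(d-\#O_f(s))/2$. The ramification divisor has degree $2d-2$ by the Riemann--Hurwitz formula, and the inequality follows. The last claim is the case $n=4$.
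\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Define $A,B,x_j\in k(t)$ by \eqref{eq:AB}. Put $x_0=1$, $s_0=\infty$ and $s_j=-\lambda_j$ for $1\le j\le m$. For distinct $j,l\in\{0,\dots,m\}$, let $\phi_{jl}$ be a function of degree one on $\PP^1$ with a zero at $s_j$ and a pole at $s_l$. By \eqref{eq:cover},
\begin{equation}\label{eq:ratio}
(x_j/x_l)^2=\phi_{jl}(A)/\phi_{jl}(B).
\end{equation}
Also, $x_j+x_l$ is a non-zero square times $(x_j+1)(x_l+1)$, and this remains true when one of the indices is $0$. Hence, for any four distinct indices $h,j,j',l$,
\begin{equation}\label{eq:cross}
\frac{(x_j+x_{j'})(x_h+x_l)}{(x_{j'}+x_l)(x_h+x_j)}\quad\text{is a square in }k(t).
\end{equation}

\medskip
\textbf{Step 1: $A$ and $B$ have the same points of odd multiplicity over the $s_j$.}
The functions $A$ and $B$ are not both constant, since the given point is non-constant. Suppose that exactly one of them, $f$, is non-constant. Then all the $f+\lambda_j$ are squares by \eqref{eq:cover}, which contradicts Lemma \ref{lem:RH}. So both are non-constant.

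For $j\ge1$, the function $A+\lambda_j$ has odd order exactly on the disjoint union of $O_A(s_j)$ and $O_A(s_0)$. By \eqref{eq:cover}, this set equals the disjoint union of $O_B(s_j)$ and $O_B(s_0)$. Intersecting these sets for $j=1,2$ gives $O_A(s_0)=O_B(s_0)$. Therefore $O_A(s_j)=O_B(s_j)$ for all $0\le j\le m$. We denote this set by $O_j$.

\medskip
\textbf{Step 2: $A$ is a function of $B$.}
Write $A=A_0^{Q_1}$ and $B=B_0^{Q_2}$, where $A_0,B_0$ are separable and each of $Q_1,Q_2$ is $1$ or a power of the characteristic. Changing the sign of the whole tuple preserves $\lambda$ and interchanges $A$ and $B$. So we may assume that $Q=Q_1/Q_2$ is an integer.

Let $d=\max(\deg A_0,\deg B_0)$ and $n=m+1\ge 12$. The sets $O_j$ are disjoint. By Lemma \ref{lem:RH}, the three largest of them together contain at least
\[
\frac3n\big((n-4)d+4\big)>2d
\]
points. Let $g_0$ be the M\"obius transformation sending $s_j^{1/Q_2}$ to $s_j^{1/Q_1}$ for these three indices. The maps $A_0$ and $g_0\circ B_0$ have degree at most $d$ and agree at more than $2d$ points, so they are equal. Raising to the power $Q_1$, we obtain
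\[
A=\sigma(B),\qquad \sigma(z)=g(z^Q),
\]
for a M\"obius transformation $g$. The map $\sigma$ is a bijection of $\PP^1(k)$, and it has multiplicity $Q$ at every point.

If $\tau\in O_j$, then $\sigma(s_j)=\sigma(B(\tau))=A(\tau)=s_j$. By Lemma \ref{lem:RH}, $\sigma$ therefore fixes at least nine of the $s_j$. If $Q=1$, then $\sigma$ is the identity and $A=B$, which is impossible. So $Q>1$, and $k$ has positive characteristic.

\medskip
\textbf{Step 3: if $\tau\in O_h$ and $j,l\ne h$, then $(x_j/x_l)(\tau)=1$.}
Let $e$ be the multiplicity of $B$ at $\tau$; it is odd. Both $A$ and $B$ take the value $s_h$ at $\tau$, and $A$ has multiplicity $Qe>e$ there.

Let $j,l\ne h$ be distinct. The function $\phi_{jl}$ is finite, non-zero and unramified at $s_h$. So by \eqref{eq:ratio}, $(x_j/x_l)^2-1$ has order exactly $e$ at $\tau$. In particular, all the $x_j$ with $j\ne h$ have the same order $\nu$ at $\tau$, and $\eta_{jl}=(x_j/x_l)(\tau)$ equals $\pm1$. The order of $x_j+x_l$ is $\nu$ if $\eta_{jl}=1$, and it is $\nu+e$ if $\eta_{jl}=-1$.

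Again by \eqref{eq:ratio}, $x_h/x_j$ has order $(Q-1)e/2>0$. Hence $x_h+x_j$ has order $\nu$ for every $j\ne h$. Choose an index $j'\notin\{h,j,l\}$. The function in \eqref{eq:cross} has even order at $\tau$ and $e$ is odd, so $\eta_{jj'}=\eta_{j'l}$. Thus $\eta_{jl}=\eta_{jj'}\eta_{j'l}=1$.

\medskip
\textbf{Step 4: $\sigma$ fixes every $s_j$.}
Suppose that $\sigma(s_j)\ne s_j$, and choose $l$ with $\sigma(s_l)=s_l$. The function $R(z)=\phi_{jl}(\sigma(z))/\phi_{jl}(z)$ has divisor
\[
Q\,[\sigma^{-1}(s_j)]-[s_j]-(Q-1)[s_l].
\]
It has odd order at exactly two points, so the smooth projective model $\Gamma$ of $w^2=R(z)$ is isomorphic to $\PP^1$. By \eqref{eq:ratio}, $\psi=(B,x_j/x_l)$ defines a non-constant map $\PP^1\to\Gamma$.

There are at least eight indices $h\ne l$ with $\sigma(s_h)=s_h$. For each of them $R(s_h)=1$, so $(s_h,-1)$ is a point of $\Gamma$ at which the projection to the $z$-line is unramified. Any $\tau\in O_\psi((s_h,-1))$ would then lie in $O_B(s_h)=O_h$ and satisfy $(x_j/x_l)(\tau)=-1$, contrary to Step 3. So $O_\psi$ is empty at eight points of $\Gamma$. This contradicts Lemma \ref{lem:RH}.

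\medskip
In particular $\sigma$ fixes $s_0=\infty$, $s_1=0$ and $s_2=-1$. These points are also fixed by $z\mapsto z^Q$, so $g$ is the identity. Hence $A=B^Q$ and $\lambda_j^Q=\lambda_j$ for all $j$. Finally, \eqref{eq:cover} gives $x_j^2=(B+\lambda_j)^{Q-1}$, which proves the theorem.
\end{proof}

\begin{remark}
The proof explains the hypothesis $q\equiv1\pmod 4$ in Theorem \ref{thm:main}. Suppose that $q\equiv 3\pmod 4$ and $a_j\in\Fq(t)$. Then the functions $A,B\in\F_{q^2}(t)$ in \eqref{eq:AB} are conjugate over $\Fq(t)$, so they have the same degree. This is incompatible with $A=B^Q$ and with $B=A^Q$, unless both are constant. Thus, for such $q$, for $m\ge 11$ and for admissible $\lambda\in\Fq^m$, every point of $X_\lambda(\Fq(t))$ is constant.
\end{remark}

\section{Diophantine $(q+2)$-tuples over $\Fq(t)$}\label{sec:tuples}

In this section we prove Theorem \ref{thm:main}. Let $q\equiv 1\pmod 4$, so that $i\in\Fq$. In $\Fq[T]$ put
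\[
L=T^q-T,\qquad P=L^{q-1}+1.
\]
Then $LP=L^q+L=T^{q^2}-T$. So the roots of $P$ are simple, and they are the elements of $\F_{q^2}\setminus\Fq$. For $\lambda\in\Fq$ and either choice of sign, put
\[
x_\lambda=(T+\lambda)^{\frac{q^2-1}{2}},\qquad y=\pm i\,L^{\frac{q-1}{2}}.
\]
From $(T+\lambda)^{q^2}=LP+T+\lambda$ and $(T+\lambda)^q=L+T+\lambda$ we obtain
\begin{equation}\label{eq:three}
x_\lambda^2-1=\frac{LP}{T+\lambda},\qquad
y^2-1=-P,\qquad
x_\lambda^2-y^2=(T+\lambda)^{q-1}P.
\end{equation}

\begin{lemma}\label{lem:extra}
The polynomials $x_\lambda+1$ and $y+1$ divide $P$, and
\[
\Phi=2(x_\lambda+1)(y+1)(x_\lambda+y)
\]
is a square in $\Fq[T]$.
\end{lemma}

\begin{proof}
Let $s\in\Fq$. Then $y(s)=0$. Since $q-1$ divides $(q^2-1)/2$, we have $x_\lambda(s)=1$ for $s\ne-\lambda$, while $x_\lambda(-\lambda)=0$. So $x_\lambda+1$ is coprime to $L$, and the first claim follows from \eqref{eq:three}. We also see that $\Phi(s)\ne0$ for $s\ne-\lambda$. At $s=-\lambda$, the order of $\Phi$ is the order of $x_\lambda+y$. This equals $(q-1)/2$, which is even.

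By \eqref{eq:three}, every other root $s$ of $\Phi$ lies in $\F_{q^2}\setminus\Fq$. At such a point, each of the three polynomials in \eqref{eq:three} has a simple zero. Hence $1$, $x_\lambda$ and $y$ take values in $\{1,-1\}$ at $s$. The sum of two of them has a simple zero at $s$ if their values differ, and it does not vanish if their values agree. Among three signs, the number of unequal pairs is $0$ or $2$. So $\Phi$ has even order at $s$.

All roots of $\Phi$ have even multiplicity, so $\Phi$ is its leading coefficient times a square in $\Fq[T]$. Since $0<\deg y<\deg x_\lambda$, the leading coefficient is $\pm2i=(1\pm i)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:frob} with $Q=q^2$ and with the $\lambda_j$ running over $\Fq$, as Remark \ref{rem:paley} allows. It shows that the elements $c(x_\lambda(t))$, $\lambda\in\Fq$, form a Diophantine $q$-tuple in $K$.

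Since $t^{q^2}\ne t$, we have $L(t)P(t)\ne0$. By \eqref{eq:three}, $y(t)^2$ is different from $1$ and from all the $x_\lambda(t)^2$, and it is non-zero. So $c(y(t))$ and $c(-y(t))$ are well defined, non-zero, and distinct from each other and from the first $q$ elements. By \eqref{eq:cayley}, for either sign in the definition of $y$,
\[
c(x_\lambda(t))\,c(y(t))+1=\frac{\Phi(t)}{(x_\lambda(t)+1)^2(y(t)+1)^2}.
\]
This is a square in $K$ by Lemma \ref{lem:extra}. For the one remaining pair, \eqref{eq:cayley} gives $c(y(t))\,c(-y(t))+1=0$.
\end{proof}

\begin{remark}
As in \cite{DK21} and \cite{KN22}, zero counts as a square. If the last element is omitted, we get a $(q+1)$-tuple in which all the squares $ab+1$ are non-zero. Moreover, $c(x)^2+1=4x/(x+1)^2$ and $x_\lambda$ is a square. So the first $q$ elements form a strong Diophantine $q$-tuple in the sense of Dujella and Petri\v{c}evi\'c \cite{DP08}, who constructed strong triples over $\QQ$.
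\end{remark}

\begin{remark}
The tuple in $\Fq(T)$ is not the image of a constant set under a M\"obius transformation. Indeed, for $\lambda\ne\mu$ the cross-ratio
\[
\frac{(x_\lambda+y)(x_\mu-y)}{(x_\lambda-y)(x_\mu+y)}
\]
takes the value $1$ at $T=\infty$ and the value $-1$ at $T=-\lambda$.
\end{remark}

\end{document}
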